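\documentclass[11pt]{revtex4-1}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\DeclareMathOperator{\artanh}{artanh}
\DeclareMathOperator{\arcosh}{arcosh}

\begin{document}

\title{Globally Attracting Limit Cycles and Optimal Recurrent Acceleration in the Three Fluid Cosmological Model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study a flat Friedmann--Robertson--Walker universe containing dust, a barotropic fluid of index $1\le\nu\le2$ and a canonical scalar field, with no energy exchange between them. No potential can hold such a universe at a fixed positive matter fraction while it accelerates. We prove that the observed state can nevertheless recur forever on a global attractor. Every finite dust and dark energy history with $|w|<1$ and $dw/d\ln a>-3(1-w^2)$ lies exactly on a limit cycle that attracts all expanding solutions of a suitable periodically modulated exponential potential. Global attraction survives small changes of the modulation. We also find the sharp upper bound on the fraction of e-folds that a model with a global limit cycle can spend accelerating with matter fraction at least $m$. The bound is an explicit function $f(m)$, with $0.372<f(0.3)<0.375$, and real analytic potentials approach it.
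\end{abstract}

\maketitle

\section{Introduction}

Supernova and microwave background data describe a nearly flat, accelerating universe in which pressureless matter supplies about 30\% of the energy density \cite{Riess,Perlmutter,Planck}. A cosmological constant accounts for the remainder, but it does not explain why the two densities are comparable today. This \textit{coincidence problem} is a main motivation for scalar field models of dark energy \cite{CST}.

Mahata and Chakraborty \cite{MC} studied a model with dust, a barotropic fluid and a scalar field. They called such a model feasible if all initial conditions lead to the observed proportions, which then persist. For an exponential potential they found no feasible critical point. They obtained accelerating points with matter only after replacing the matter fraction by a constant. The critical points for exponential potentials are classified in \cite{CLW} for one fluid and in \cite{Azreg} for two. Alho, Lim and Uggla \cite{ALU} proved global convergence in the case of one fluid. None of these attractors combines acceleration with a positive matter fraction.

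Dodelson, Kaplinghat and Stewart \cite{DKS} proposed that acceleration recurs, and illustrated the idea with a sinusoidally modulated exponential potential (see also \cite{Griest}). Tian \cite{Tian1,Tian2} studied potentials whose logarithmic slope is a constant plus one harmonic. His numerical results show periodic attractors, on which the equation of state does not come very close to $-1$, and chaotic solutions, on which it does. The fraction of time spent in a state of coincidence has been computed for cyclic phantom models \cite{CS}. We know of no earlier proof that recurrent acceleration can attract all initial data in the present model, and of no sharp limit on how often it can occur.

This paper supplies both. Theorem \ref{thm1} places any finite history in which the field rolls downhill on a limit cycle that attracts every solution. The equation of state in this history may be arbitrarily close to $-1$. Theorem \ref{thm2} determines the optimal fraction of e-folds spent in an accelerating state with a given minimum matter fraction. Together they show how closely the criterion of \cite{MC} can be met: the observed proportions cannot persist, but all initial conditions can lead back to them forever.

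Section II gives the field equations and Section III the autonomous system. Section IV contains the phase space analysis and both theorems. Section V is a summary.

\section{Basic Equations}

We set $8\pi G=c=1$. The dust has density $\rho_m\propto a^{-3}$. The barotropic fluid has pressure $(\nu-1)\rho_b$ and density $\rho_b\propto a^{-3\nu}$. The scalar field has a smooth potential $V>0$ on $\mathbb R$, and
\begin{equation}
\rho_\phi=\tfrac12\dot\phi^2+V,\qquad w=\frac{\frac12\dot\phi^2-V}{\rho_\phi},\qquad \lambda(\phi)=-\frac1V\frac{dV}{d\phi}.
\end{equation}
We call $\lambda$ the \textit{slope}. It determines $V$ up to a constant factor. The field equations are
\begin{equation}\label{field}
3H^2=\rho_m+\rho_b+\rho_\phi,\qquad -2\dot H=\rho_m+\nu\rho_b+\dot\phi^2,\qquad \ddot\phi+3H\dot\phi=\lambda V .
\end{equation}
By a \textit{solution} we always mean one with $H>0$, $\rho_m>0$ and $\rho_b\ge0$.

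Reference \cite{MC} allows $2/3<\nu\le2$. If $\nu<1$ and $\rho_b>0$, then $\rho_m/\rho_b\to0$, so dust disappears whatever the potential. We therefore assume $1\le\nu\le2$. Let $M$ be the total pressureless density and $b$ the relative density of the remaining fluid:
\begin{equation}
M=\rho_m,\quad b=\rho_b/\rho_m\quad(\nu>1);\qquad\qquad M=\rho_m+\rho_b,\quad b=0\quad(\nu=1).
\end{equation}

\section{Formation of the Autonomous System}

A prime denotes $d/dN$, where $N=\ln a$. We use the variables of \cite{CLW},
\begin{equation}
x=\frac{\dot\phi}{\sqrt6H},\qquad y=\frac{\sqrt V}{\sqrt3H},\qquad \Omega_M=\frac{M}{3H^2},\qquad\Omega_\phi=x^2+y^2=1-(1+b)\Omega_M .
\end{equation}
With $\epsilon=-\dot H/H^2=3x^2+\frac32(1+\nu b)\Omega_M$, the equations (\ref{field}) become
\begin{equation}\label{xy}
\begin{gathered}
x'=(\epsilon-3)x+\sqrt{\tfrac32}\,\lambda y^2,\qquad y'=\Big(\epsilon-\sqrt{\tfrac32}\,\lambda x\Big)y,\\
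\Omega_M'=(2\epsilon-3)\Omega_M,\qquad b'=-3(\nu-1)b,\qquad \phi'=\sqrt6\,x .
\end{gathered}
\end{equation}
Since $x,y,\Omega_M,b$ and $\phi'$ are bounded to the future, every solution exists for all large $N$. On every solution $b\to0$. The constraint and $1\le\nu\le2$ give
\begin{equation}\label{eps}
\epsilon\ge\tfrac32(1-y^2),\qquad 3-\epsilon\ge\tfrac32\Omega_M .
\end{equation}

Where $\dot\phi\ne0$ we also use the point $z=(r,u)\in\mathbb R^2$ defined by
\begin{equation}
r=\ln(\rho_\phi/M),\qquad u=\artanh w=\ln(|x|/y).
\end{equation}
For $\dot\phi>0$ we have $\Omega_\phi=e^r/(1+b+e^r)$ and
\begin{equation}\label{ru}
r'=-3\tanh u,\qquad u'=-3+\lambda\sqrt{\frac{3\Omega_\phi}{1+w}},\qquad \phi'=v:=\sqrt{3\Omega_\phi(1+w)}\le\sqrt6 .
\end{equation}
With $\phi$ as the time variable, this reads
\begin{equation}\label{phi}
\frac{dr}{d\phi}=-\frac{3w}{v},\qquad \frac{du}{d\phi}=-\frac3v+\frac{\lambda(\phi)}{1+w},\qquad \frac{db}{d\phi}=-\frac{3(\nu-1)b}{v}.
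\end{equation}

A \textit{history} is a smooth curve $h(N)=(r(N),u(N))$ with $r'=-3\tanh u$. We call it \textit{downhill} if $u'>-3$. This is the known bound $w'>-3(1-w^2)$ for a field descending its potential \cite{Scherrer,Chiba}. Every downhill history solves (\ref{ru}) with $b=0$ for some smooth positive slope. Indeed, the last equation of (\ref{ru}) gives an increasing function $\phi(N)$, and we put
\begin{equation}\label{recon}
\lambda(\phi(N))=(u'+3)\sqrt{\frac{1+w}{3\Omega_\phi}} .
\end{equation}
This standard reconstruction (compare \cite{EM}) produces one solution and says nothing about its stability.

A periodic history $\bar h$ is a \textit{global limit cycle} of $V$ if every solution has $\dot\phi\neq0$ at late times and satisfies $z(N)-\bar h(N-N_0)\to0$ for some $N_0$. A potential with a global limit cycle has no critical point, since the field could rest there forever. After reversing the sign of $\phi$ if necessary, it has $\lambda>0$. The identity
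\begin{equation}\label{mom}
(a^3\dot\phi)'=a^3\lambda V/H
\end{equation}
shows that $\dot\phi>0$ is then preserved. Hence \textit{every global limit cycle satisfies $u'\ge-3$.}

\begin{lemma}\label{lem1}
If $\lambda\ge\lambda_->0$, every solution has $\dot\phi>0$ at late times and $\phi\to\infty$.
\end{lemma}

\begin{proof}
Suppose that $\phi$ is bounded above. Then $V$ has a positive lower bound. As $H$ decreases, the right side of (\ref{mom}) is at least $ca^3$ for some $c>0$. So $\liminf\dot\phi\ge c/3$, and $\phi'=\dot\phi/H$ is eventually bounded below by a positive constant. This is a contradiction. Thus $\phi$ is unbounded above, $\dot\phi>0$ at some time, and (\ref{mom}) keeps $\dot\phi$ positive.
\end{proof}

For such slopes, solutions of (\ref{phi}) therefore exist for all larger $\phi$, and they describe the late stage of every cosmological solution.

\section{Phase Space Analysis, Critical Points and Limit Cycles}

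\subsection{3D autonomous system}

For constant $\lambda$, the system (\ref{xy}) reduces to three dimensions. Table I recalls its critical points. The only one that can accelerate is the scalar field dominated point, which is absent from the list in \cite{MC} and carries no matter.

\begin{table}[h]
\caption{Critical points for constant $\lambda>0$ and $1<\nu<2$ \cite{CLW,Azreg}. Acceleration means $\epsilon<1$.}
\begin{tabular}{|l|c|c|c|c|c|}
\hline
Type & $x$ & $y$ & $\Omega_M$ & $\epsilon$ & Existence\\ \hline
Kinetic & $\pm1$ & $0$ & $0$ & $3$ & always\\
Dust & $0$ & $0$ & $1$ & $3/2$ & always\\
Fluid & $0$ & $0$ & $0$ & $3\nu/2$ & always\\
Scalar field & $\lambda/\sqrt6$ & $\sqrt{1-\lambda^2/6}$ & $0$ & $\lambda^2/2$ & $\lambda^2<6$\\
Dust scaling & $\sqrt{3/2}/\lambda$ & $\sqrt{3/2}/\lambda$ & $1-3/\lambda^2$ & $3/2$ & $\lambda^2>3$\\
Fluid scaling & $\sqrt{3/2}\,\nu/\lambda$ & $\sqrt{3\nu(2-\nu)/2}/\lambda$ & $0$ & $3\nu/2$ & $\lambda^2>3\nu$\\ \hline
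\end{tabular}
\end{table}

No other potential does better. By (\ref{xy}), acceleration implies $\Omega_M'<-\Omega_M$, so a positive matter fraction cannot stay constant. In particular, the accelerating points found in \cite{MC} by freezing this fraction are not solutions of (\ref{field}).

We shall use the exponential potential with $\lambda=\sqrt6$. Its dust scaling point is $z=0$, where $v=\sqrt{3/2}$. For $b=0$, the linearization of (\ref{ru}) at this point is
\begin{equation}\label{B}
B=\begin{pmatrix}0&-3\\ 3/4&-3/2\end{pmatrix},\qquad\text{with eigenvalues}\quad -\frac34\pm i\,\frac{3\sqrt3}{4}.
\end{equation}
The point attracts all solutions with $b=0$ \cite{ALU}. To check this, write the monotone function of \cite{ALU} as $Z=y\,\Omega_M/(2-x)^3$. Then $Z'=3(2x-1)^2Z/(2-x)\ge0$, and the only invariant set in $\{x=\frac12,\ y>0\}$ is the scaling point. LaSalle's principle gives the convergence.

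Let $E_\ell$ be the flow of (\ref{phi}) through a $\phi$-interval of length $\ell$, for $\lambda=\sqrt6$ and $b=0$. A globally attracting, linearly stable point attracts compact sets uniformly. Hence, for every compact $D\subset\mathbb R^2$ and every $\kappa>0$,
\begin{equation}\label{E}
\bigcup_{\ell\ge0}E_\ell(D)\ \text{ is bounded,}\qquad |E_\ell(z)|\le\kappa|z|\ \text{ on $D$ for all large }\ell .
\end{equation}

The next lemma treats variable slopes. It shows that one bounded solution forces all others to keep returning to a fixed compact set.

\begin{lemma}\label{lem2}
Let $0<\lambda_-\le\lambda(\phi)\le\lambda_+$. Suppose that (\ref{phi}) with $b=0$ has a solution $\bar z(\phi)$ that stays in a compact set $K\subset\mathbb R^2$. Then there is a compact set $D\subset\mathbb R^2$, depending only on $\lambda_\pm$ and $K$, such that every solution has $z\in D$ at arbitrarily late times.
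\end{lemma}

\begin{proof}
Bars refer to $\bar z$, and the two solutions are compared at equal values of $\phi$. Choose $c\in(0,\frac12)$, depending only on $K$, with $\bar\Omega_\phi\le1-2c$. We consider only times so late that $x>0$ and $b\le1$.

\textit{Step 1: $\Omega_\phi\le1-c$ at arbitrarily late times.} Otherwise we eventually have $\Omega_\phi>1-c\ge k^2\bar\Omega_\phi$, where $k^2=(1-c)/(1-2c)>1$. Put $s=\ln(\rho_\phi/V)=\ln[2/(1-w)]$, an increasing function of $w$. Then $s-r=\ln(M/V)$, and
\begin{equation}
\frac{ds}{d\phi}=\lambda-\sqrt{\frac{3(1+w)}{\Omega_\phi}},\qquad \frac{d(s-r)}{d\phi}=\lambda-\frac3v .
\end{equation}
Whenever $s\le\bar s$, we get $d(s-\bar s)/d\phi\ge(1-1/k)\sqrt{3(1+\bar w)}$, which has a positive lower bound. So eventually $s>\bar s$, and then $v\ge k\bar v$. It follows that
\[
\frac{d}{d\phi}\big[(s-r)-(\bar s-\bar r)\big]=\frac3{\bar v}-\frac3v\ge\frac{3(1-1/k)}{\sqrt6}.
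\]
Hence $s-r\to\infty$. As $\Omega_\phi>\frac12$ implies $r>0$, we get $s\to\infty$, that is, $w\to1$. But then $r'=-3w$ gives $r\to-\infty$, a contradiction.

\textit{Step 2: the potential energy recovers.} Put $\eta=\min\{\frac14,\,c/(3\lambda_+^2)\}$ and start at a time supplied by Step 1. There $e^r=(1+b)\Omega_\phi/(1-\Omega_\phi)\le2/c$. While $y^2\le\eta$, the variable $r$ can increase only when $x^2<y^2$, in which case $\Omega_\phi<\frac12$ and $e^r<2$. So $e^r\le2/c$ persists, and $\Omega_M=1/(1+b+e^r)\ge c/3$.

Suppose that $y^2\le\eta$ forever. By (\ref{xy}) and (\ref{eps}),
\[
x'\le-\tfrac c2\,x+\sqrt{\tfrac32}\,\lambda_+\eta,\qquad\text{so}\qquad\limsup x\le\sqrt6\,\lambda_+\eta/c .
\]
Therefore $\liminf y'/y\ge\frac98-3\lambda_+^2\eta/c\ge\frac18$, which is impossible. We conclude that $y^2\ge\eta$ and $\Omega_M\ge c/3$ hold together at arbitrarily late times.

\textit{Step 3: one more e-fold.} From such a time onward,
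\[
y'\ge-\sqrt{\tfrac32}\,\lambda_+y,\qquad \Omega_M'\ge-3\Omega_M,\qquad x'\ge-3x+\sqrt{\tfrac32}\,\lambda_-y^2 .
\]
One e-fold later, $x$, $y$ and $\Omega_M$ all exceed a positive constant that depends only on $c$ and $\lambda_\pm$. This bounds $u=\ln(x/y)$ and $r=\ln[(x^2+y^2)/\Omega_M]$ on both sides.
\end{proof}

\subsection{2D return map and global limit cycles}

Suppose that $\lambda>0$ has period $L$, so that $V$ is an exponential times a periodic function. Integrating (\ref{phi}) with $b=0$ from $\phi=0$ to $\phi=L$ defines a smooth return map $P:\mathbb R^2\to\mathbb R^2$. Its fixed points correspond to periodic histories. This planar map suffices to decide global attraction for the full model.

\begin{lemma}\label{lem3}
Suppose that $P$ has a linearly stable fixed point $z_*$ that attracts every point of $\mathbb R^2$. Then the corresponding history is a global limit cycle for every $1\le\nu\le2$, and every solution approaches it exponentially in $N$. The same conclusion holds for all smooth $L$-periodic slopes $\tilde\lambda$ with $\sup|\tilde\lambda-\lambda|$ small enough, and the cycle depends continuously on $\tilde\lambda$.
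\end{lemma}

\begin{proof}
Choose a norm, a number $\kappa<1$ and a closed ball $U$ of radius $\delta$ about $z_*$ on which $\|DP\|<\kappa$. For $\tilde\lambda$ near $\lambda$, the return map $\tilde P$ is $C^1$-close to $P$ on $U$. So it is a $\kappa$-contraction of $U$ into itself. Its fixed point $\tilde z$ depends continuously on $\tilde\lambda$, and we may assume $\|\tilde z-z_*\|<\delta/4$. The resulting periodic solutions lie in one compact set. Lemma \ref{lem2} therefore gives one set $D$ for all these slopes.

By compactness there is an integer $k$ with the following property. Every solution with slope $\lambda$ and $b=0$ that starts in $D$ at some $\phi_0\in[0,L]$ is within $\delta/4$ of $z_*$ at $\phi=kL$. By continuous dependence, it is within $\delta/2$ of $z_*$ if we instead use a slope $\tilde\lambda$ close enough to $\lambda$ and a small enough value of $b(\phi_0)$.

Now take any solution with slope $\tilde\lambda$, and let $(z_j,b_j)$ be its value at $\phi=jL$. It visits $D$ at arbitrarily late times, and $b\to0$. Hence $\|z_j-\tilde z\|\le3\delta/4$ for some $j$ at which $b_j$ is as small as we wish. While $z_j\in U$,
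\[
\|z_{j+1}-\tilde z\|\le\kappa\|z_j-\tilde z\|+Cb_j,\qquad b_{j+1}\le e^{-3(\nu-1)L/\sqrt6}\,b_j
\]
for a constant $C$. So $z_j$ stays within $3\delta/4$ of $\tilde z$, and $(z_j,b_j)\to(\tilde z,0)$ geometrically. (Recall that $b=0$ if $\nu=1$.) Finally, $dN/d\phi=1/v$. The difference between the values of $N$ on the solution and on the cycle, at equal $\phi$, thus converges exponentially to a constant $N_0$.
\end{proof}

We can now show that the necessary condition $u'\ge-3$, in its strict form, is sufficient.

\begin{theorem}\label{thm1}
Let $h:[0,T]\to\mathbb R^2$ be a downhill history with $h(0),h(T)\in[-R,R]^2$. There is a smooth, positive, periodic slope $\lambda$ with the following properties for every $1\le\nu\le2$.
\begin{enumerate}
\item[(a)] The potential has a global limit cycle, which every solution approaches exponentially in $N$.
\item[(b)] The cycle contains exact copies of $h$. They occupy more than the fraction
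\begin{equation}\label{frac}
\frac{T}{T+6R+13}
\end{equation}
of its period, measured in e-folds.
\item[(c)] Every smooth slope of the same period that is uniformly close enough to $\lambda$ also has a global limit cycle, close to this one.
\end{enumerate}
\end{theorem}

The proof closes $h$ into a loop, makes the loop stable, and then removes all competing attractors. Two of its devices are borrowed from dynamical systems theory. Cancelling expansion by a rotation goes back to Ma\~n\'e (see \cite{Bochi}). Following a disturbance by a long relaxation is familiar from periodically kicked systems \cite{WY}. The essential point here is that the length of the rotation is bounded independently of $T$, and the length of the relaxation is independent of the number of loops.

\begin{proof}
\textit{Step 1: closing the loop.} Extend $u'+3$ from $[0,T]$ to a smooth positive function on $[0,T+R+1]$. We require it to equal $3$ near the right end and to have integral $3(R+1)-u(T)$ over the added interval. This is possible because that number is positive. Then $u=0$ near $N=T+R+1$. Since $|r'|<3$, we have $|r|\le4R+3$ there.

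On the next $2R+4$ e-folds put $u=\mu\chi(N)$, with $|\mu|\le1$. Here $0\le\chi\le1$ is smooth, vanishes near both ends, equals $1$ on an interval of length $2R+2$, and satisfies $|\chi'|<3$. The change in $r$ is $-3\int\tanh(\mu\chi)\,dN$. It is continuous and odd in $\mu$, and for $\mu=-1$ it is at least $3(2R+2)\tanh1>4R+3$. So some $\mu$ brings $r$ to zero.

Make the corresponding extension to the left of $N=0$. We obtain a downhill history of duration $T+6R+10$ that contains $h$ and equals $0$ near both ends. By (\ref{recon}) it defines a positive slope on a $\phi$-interval, equal to $\sqrt6$ near both ends.

\textit{Step 2: making the loop stable.} The flow of (\ref{phi}) with $b=0$ across this interval fixes $z=0$. Let $A$ be its derivative there. Append a rest of $\theta$ e-folds at $z=0$, with slope $\sqrt6$. The derivative becomes $e^{\theta B}A$. By (\ref{B}),
\[
e^{\theta_0B}=-e^{-3\theta_0/4}I,\qquad\text{where}\quad\theta_0=\frac{4\pi}{3\sqrt3}<3 .
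\]
So the traces at $\theta=0$ and $\theta=\theta_0$ have opposite signs or both vanish. Fix $\theta\in[0,\theta_0]$ with $\mathrm{tr}(e^{\theta B}A)=0$. We call the resulting piece of slope a \textit{block} and write $G:\mathbb R^2\to\mathbb R^2$ for the flow across it. The loop now lasts $T_1<T+6R+13$ e-folds.

To find $\det DG(0)$, let $X$ be the planar vector field (\ref{phi}) with $b=0$. We have $\partial_r\ln v=\frac12(1-\Omega_\phi)$, $\partial_u\ln v=\frac12(1-w)$ and, along a solution, $\lambda/(1+w)=(u'+3)/v$. Thus
\begin{align*}
v\,\mathrm{div}X&=\tfrac32w(1-\Omega_\phi)+\tfrac32(1-w)-(1-w)(u'+3)\\
&=-\tfrac32-\big(1-\tfrac12\Omega_\phi\big)r'-(1-w)u' .
\end{align*}
Here $\Omega_\phi$ depends only on $r$, and $w$ only on $u$. The last two terms therefore integrate to zero around the loop, and Liouville's formula gives $\det DG(0)=e^{-3T_1/2}$. The eigenvalues of $DG(0)$ are $\pm ie^{-3T_1/4}$, so $0$ is a linearly stable fixed point of $G$.

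\textit{Step 3: bounds independent of the number of blocks.} For $n\ge1$ and $\ell\ge0$, let $\lambda_{n,\ell}$ be the periodic slope whose period consists of $n$ blocks followed by a $\phi$-interval of length $\ell$ with slope $\sqrt6$. It is smooth, and its return map is
\[
P=E_\ell\circ G^n .
\]
All these slopes have the same bounds $\lambda_\pm$, and each has a solution that stays on the loop. Lemma \ref{lem2} gives one compact set $D$ for all $n$ and $\ell$.

In the rest of the proof $b=0$. Consider the points reached from $D$ by completing a block from any position inside it, or by applying some $E_{\ell'}$ with $\ell'\ge0$. By (\ref{E}) they form a bounded set. Let $Q$ be a closed ball about $0$ that contains this set in its interior. For every $n$ and $\ell$, every solution is then in the interior of $Q$ at arbitrarily late junctions between consecutive pieces of the slope.

The case $\ell=0$ shows that each $z\in Q$ has $G^k(z)\in\mathrm{int}\,Q$ for some $k\ge1$. This condition is open in $z$, so by compactness we can take $k\le k_0$ for a fixed $k_0$. Consequently
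\[
\hat Q=\bigcup_{k\ge0}G^k(Q)=\bigcup_{0\le k\le k_0}G^k(Q)
\]
is compact. (This is the usual passage from pointwise to uniform dissipativity \cite{Hale}.)

\textit{Step 4: global attraction.} By Step 2 there are $\delta>0$ and $C_1$ such that $|G^k(z)|\le C_1|z|$ for $|z|\le\delta$ and all $k\ge0$. We may assume that the ball $|z|\le\delta$ lies in $Q$. By (\ref{E}) we can fix $\ell$ so large that
\[
|E_\ell(z)|\le\min\Big\{\delta,\ \frac{|z|}{2C_1}\Big\}\qquad\text{for all }z\in\hat Q .
\]
This $\ell$ does not depend on $n$. For every $n$ we obtain $|P(z)|\le|z|/2$ when $|z|\le\delta$, so $0$ is linearly stable for $P$. Moreover, every solution lies in $Q$ at some junction. It then lies in $\hat Q$ at the start of the next interval of length $\ell$, and in the ball $|z|\le\delta$ at the end of that interval. Thus $0$ attracts all of $\mathbb R^2$, and Lemma \ref{lem3} gives (a) and (c).

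The copies of $h$ occupy the fraction $nT/(nT_1+\ell\sqrt{2/3})$ of the cycle. As $n\to\infty$ this tends to $T/T_1$, which exceeds (\ref{frac}). A large $n$ gives (b).
\end{proof}

Every history with $|w|<1$ and $w'\ge0$ is downhill. For example, take $w=-0.99$ while $\Omega_\phi$ grows from $10^{-9}$ to $0.9$. Theorem \ref{thm1} gives a potential for which every solution repeats this history forever, with exponentially decreasing error.

The bound (\ref{frac}) tends to $1$ as $T\to\infty$ with $R$ fixed. So the average of any bounded observable over a long downhill history with bounded endpoints is reproduced, with error $O(1/T)$, by a global limit cycle. We use this next.

\subsection{The fraction of accelerating e-folds}

Fix $0<m<2/3$. For a given solution let
\begin{equation}
S=\{N:\ \ddot a>0\ \text{ and }\ \Omega_M\ge m\},
\end{equation}
and let $|\cdot|$ denote length. For $\sigma_1,\sigma_2\in(\frac13,1)$ put
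\begin{equation}
\beta(\sigma_1)=\artanh\frac1{3\sigma_1},\qquad g(\sigma_1,\sigma_2)=\ln\frac{1-\sigma_1}{1-\sigma_2}.
\end{equation}
When $\sigma_1\le\sigma_2$, put also
\begin{align}
\tau(\sigma_1,\sigma_2)&=\frac13\left[\beta(\sigma_1)+\arcosh\left(\frac{\sigma_2(1-\sigma_1)}{\sigma_1(1-\sigma_2)}\cosh\beta(\sigma_1)\right)\right]\label{tau}\\
&=\frac13\ln\frac{Y+\sqrt{Y^2+1-9\sigma_1^2}}{3\sigma_1-1},\qquad Y=\frac{3\sigma_2(1-\sigma_1)}{1-\sigma_2}.\label{tau2}
\end{align}
As the proof below shows, $g$ bounds the duration of acceleration while the dark energy fraction grows from $\sigma_1$ to $\sigma_2$. The quantity $\tau$ is the least time needed to get back and accelerate again. Define
\begin{equation}\label{f}
f(m)=\max_{1/3<\sigma_1<1-m}\ \frac{g(\sigma_1,1-m)}{g(\sigma_1,1-m)+\tau(\sigma_1,1-m)} .
\end{equation}
The quotient tends to zero at both ends of the interval. So the maximum exists and $0<f(m)<1$.

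\begin{theorem}\label{thm2}
Let $1\le\nu\le2$ and $0<m<2/3$.
\begin{enumerate}
\item[(a)] On every compact interval $J$ of e-folds on which $\dot\phi>0$ and $\lambda\ge0$,
\[
|S\cap J|\le f(m)\,|J|+\ln\frac{2}{3m}.
\]
\item[(b)] If $V$ has no critical point, and in particular if $V$ has a global limit cycle, then every solution satisfies $\limsup_{N\to\infty}|S\cap[0,N]|/N\le f(m)$.
\item[(c)] For every $\delta>0$ there is a strictly decreasing potential
\[
V=V_0\exp\big(-\lambda_0\phi+\text{a trigonometric polynomial in }\phi\big)
\]
that has a global limit cycle and whose solutions all satisfy $\liminf_{N\to\infty}|S\cap[0,N]|/N>f(m)-\delta$.
\end{enumerate}
\end{theorem}

\begin{proof}
(a) Write $\sigma=e^r/(1+e^r)=\rho_\phi/(\rho_\phi+M)$. Since $\nu\ge1$, acceleration implies $(1+3w)\rho_\phi+M<0$. Also $1-\sigma\ge\Omega_M$. Hence
\begin{equation}\label{window}
\sigma w<-\tfrac13\quad\text{and}\quad\sigma\le1-m\qquad\text{on }S\cap J .
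\end{equation}
Beyond this we use only $r'=-3\tanh u$ and $u'\ge-3$.

Let $\gamma=f(m)/(1-f(m))$. We first note that
\begin{equation}\label{ratio}
g(\sigma_1,\sigma_2)\le\gamma\,\tau(\sigma_1,\sigma_2)\qquad\text{for }\tfrac13<\sigma_1<\sigma_2\le1-m .
\end{equation}
For $\sigma_2=1-m$ this is (\ref{f}). In general, raise the two corresponding values $r_1,r_2$ by the same amount until $\sigma_2=1-m$. This increases $g=\int_{r_1}^{r_2}\sigma\,dr$. It decreases $\tau$, because $\beta(\sigma_1)$ decreases while the factor $e^{r_2-r_1}$ multiplying $\cosh\beta$ in (\ref{tau}) is unchanged.

Assume that $S\cap J$ is not empty. Let $I_1,\dots,I_k$ be, in order, the components of $\{N\in J:u<0\}$ that meet $S$. There are finitely many, because $u\le-\beta(1-m)$ on $S\cap J$ and $u'\ge-3$. Put
\[
N_j^-=\inf(S\cap I_j),\qquad N_j^+=\sup(S\cap I_j),\qquad \sigma_j^\pm=\sigma(N_j^\pm).
\]
By (\ref{window}) and continuity, $\frac13<\sigma_j^\pm\le1-m$ and $u(N_j^-)\le-\beta(\sigma_j^-)$.

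The function $\sigma r'=-3\sigma w=-[\ln(1-\sigma)]'$ is positive on $I_j$ and exceeds $1$ on $S\cap I_j$. Therefore $|S\cap I_j|\le g(\sigma_j^-,\sigma_j^+)$. Summing and regrouping the logarithms gives
\begin{equation}\label{sum}
|S\cap J|\le g(\sigma_1^-,\sigma_k^+)+\sum_{j=2}^kg(\sigma_j^-,\sigma_{j-1}^+).
\end{equation}
The first term is at most $\ln(2/(3m))$. We claim that, for $j\ge2$,
\begin{equation}\label{gap}
g(\sigma_j^-,\sigma_{j-1}^+)\le\gamma\,(N_j^--N_{j-1}^+).
\end{equation}

This is clear if $\sigma_{j-1}^+\le\sigma_j^-$, so assume the opposite. Let $N_*$ be the left end of $I_j$, and write $\beta=\beta(\sigma_j^-)$. Then $u(N_*)=0$ and $N_{j-1}^+<N_*<N_j^-$. On $I_j$ we have $u'\ge-3$ and
\[
(r-\ln\cosh u)'=-(u'+3)\tanh u\ge0 .
\]
These two inequalities give
\begin{equation}\label{after}
N_j^--N_*\ge\beta/3,\qquad r(N_*)\le r(N_j^-)-\ln\cosh\beta .
\end{equation}
For $N\le N_*$ in $J$, we have $u(N)\le3(N_*-N)$. Integrating $r'=-3\tanh u$ yields
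\begin{equation}\label{before}
r(N_{j-1}^+)-r(N_*)\le\ln\cosh\big[3(N_*-N_{j-1}^+)\big].
\end{equation}
By (\ref{after}), (\ref{before}) and (\ref{tau}), we obtain $N_j^--N_{j-1}^+\ge\tau(\sigma_j^-,\sigma_{j-1}^+)$. Now (\ref{ratio}) proves (\ref{gap}).

The intervals $(N_{j-1}^+,N_j^-)$ are disjoint from each other and from $S$. So (\ref{sum}) gives
\[
|S\cap J|\le\ln\frac2{3m}+\gamma\big(|J|-|S\cap J|\big),
\]
which implies (a).

(b) We may assume $\lambda>0$. If $\dot\phi>0$ at some time, this persists by (\ref{mom}), and (a) applies. Otherwise $V$ never decreases along the solution. Then $H$ has a positive lower bound, so $\Omega_M\to0$ and $S$ is bounded above.

(c) Let $W$ be the open subset of the $(r,u)$ plane where $\sigma w<-\frac13$ and $\sigma<1-m$. Let $\sigma_1$ attain the maximum in (\ref{f}). Choose $\sigma_2\in(\sigma_1,1-m)$ and $\kappa\in(1,3\sigma_1)$. Write $r_1,r_2$ for the values of $r$ at $\sigma_1,\sigma_2$, and put $\beta_\kappa=\artanh(\kappa/(3\sigma_1))$. Consider the following closed path.
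\begin{enumerate}
\item[(i)] Follow $w=-\kappa/(3\sigma)$ from $\sigma_1$ to $\sigma_2$. This arc lies in $W$ and lasts $g(\sigma_1,\sigma_2)/\kappa$ e-folds. Along it $u$ increases.
\item[(ii)] Let $u$ jump up to $u_1=\arcosh(e^{r_2-r_1}\cosh\beta_\kappa)$.
\item[(iii)] Follow $u'=-3$ until $u=-\beta_\kappa$. This takes $(u_1+\beta_\kappa)/3$ e-folds. Since $r-\ln\cosh u$ is constant on this arc, it ends at $r=r_1$.
\end{enumerate}
As $\kappa\to1$ and $\sigma_2\to1-m$, the share of the period taken by (i) tends to $f(m)$. Fix these parameters so that the share exceeds $f(m)-\delta$.

Repeating the path gives a bounded periodic function $u$. Its distributional derivative is at least $-3$, and $\tanh u$ has mean zero. Let $\zeta_j\ge0$ be a sequence of mollifiers and put
\[
u^{(j)}=(1-1/j)\,(u*\zeta_j)+c_j ,
\]
where the constant $c_j$ makes the mean of $\tanh u^{(j)}$ vanish. This mean is strictly increasing in $c_j$, so $c_j$ exists and tends to $0$. Integrating $r'=-3\tanh u^{(j)}$ from the original initial value gives a smooth periodic downhill history. These histories converge to the path almost everywhere. As $W$ is open, Fatou's lemma shows that one of them spends a fraction greater than $f(m)-\delta$ of its period in $W$.

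Apply Theorem \ref{thm1} to many consecutive periods of this history. The number $R$ stays fixed while $T\to\infty$. We obtain a global limit cycle that also spends a fraction greater than $f(m)-\delta$ in $W$. Next approximate its slope uniformly by a positive trigonometric polynomial of the same period. By Theorem \ref{thm1}(c) and the openness of $W$, both properties persist, and the potential now has the stated form.

Finally, some compact subset $W_0\subset W$ still accounts for a fraction greater than $f(m)-\delta$ of the cycle. The conditions $\ddot a>0$ and $\Omega_M>m$ hold whenever $z$ is close enough to $W_0$ and $b$ is small enough. Every solution converges to the cycle and has $b\to0$. This proves (c).
\end{proof}

For the observed value $m=0.3$, the constant can be bounded by hand. Put $\xi=(1-\sigma_1)/0.3$, so that $1<\xi<20/9$. By (\ref{tau2}),
\[
g=\ln\xi,\qquad e^{3\tau}=\frac{\xi F(\xi)}{2-0.9\xi},\qquad F(\xi)=2.1+\sqrt{3.6+5.4/\xi-8/\xi^2}.
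\]
At $\xi=7/4$ we have $e^{3\tau}<17$, which gives $g/(g+\tau)>0.372$.

For an upper bound, note that $g/(g+\tau)<3/8$ is equivalent to $F(\xi)>\xi^4(2-0.9\xi)$. The function $F$ is increasing on our interval, with $F(1)=3.1$, $F(1.4)>3.9$ and $F(1.5)>4$. The right side is below $2.9$ on $[1,1.4]$ and below $3.3$ on $[1.4,1.5]$. Its maximum, at $\xi=16/9$, is below $4$. Hence
\begin{equation}
0.372<f(0.3)<0.375 .
\end{equation}

\section{Summary}

No potential gives the three fluid model an accelerating state with a constant positive matter fraction. For $\nu\ge1$, however, every finite downhill history lies on a limit cycle that attracts all initial data. Global attraction holds for an open set of slopes of the same period. Among potentials with a global limit cycle, the supremum of the fraction of e-folds spent accelerating with $\Omega_M\ge m$ is exactly $f(m)$. For $m=0.3$ this is just under three eighths.

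These results concern the homogeneous late time dynamics. The potentials are constructed for the purpose and are not derived from particle physics. We have not bounded the length of the cycle or the duration of the initial transient. Earlier accelerating epochs are also strongly constrained by observations \cite{Linder}, and we do not claim that the nearly optimal cycles of Theorem \ref{thm2} fit the data.

\end{document}
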